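\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip .75cm

{\bf Comments on Stronger Uncertainty Relations: a Sharp Bound for Mixed States} \\

Maccone and Pati \cite{mp} strengthened the Heisenberg-Robertson relation by means of a state orthogonal to the state of the system, and Bannur \cite{ba} obtained their first inequality from a more general relation of Schr\"odinger type. Here we show that Bannur's relation is itself a special case of a relation for mixed states, Eq.~(\ref{main}), which has a new term built from the overlaps of the states in the mixture. It also contains the Nagaoka-Hayashi bound \cite{ha} and its recent improvement by Suzuki \cite{su}, and it can exceed all three by a factor proportional to the dimension. We prove that it is the best possible bound in terms of the state and the commutator for every three-level system, and for an explicit class of systems in every dimension.

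Let $\rho$ be a density matrix and let $A$, $B$ be observables. Let $\Pi=\sum_a\pr{\psi^\perp_a}$ project on a set of orthonormal states orthogonal to the support of $\rho$; the choice $\Pi=0$ is allowed. We assume that the range of $W=1-\Pi$ has finite dimension $d$ and lies in the domains of $A$ and $B$, and we work on this range. The operators $A'=WAW$ and $B'=WBW$ have variances and covariance
\begin{gather*}
V_A=\Delta A^2-\av{A\Pi A},\qquad V_B=\Delta B^2-\av{B\Pi B},\\
V_{AB}=\tfrac12\av{\{A,B\}}-\av{A}\av{B}-{\rm Re}\av{A\Pi B}.
\end{gather*}
We define
\begin{equation}
U=2\sqrt{V_AV_B-V_{AB}^2}\,,\qquad iC=[A',B']=W\big([A,B]-A\Pi B+B\Pi A\big)W .
\end{equation}
The matrix $C$ is Hermitian and traceless, and we exclude the trivial case $C=0$. Each lower bound on $U$ is a product relation, and it gives a sum relation through
\begin{equation}
\Delta A^2+\Delta B^2\geq\av{A\Pi A}+\av{B\Pi B}+U . \label{sum}
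\end{equation}
For a pure state and one orthogonal state, Eq.~(3) of Ref.~\cite{ba} is $U\geq|\av{C}|$. Eq.~(\ref{sum}) then gives Eq.~(4) of Ref.~\cite{ba}, which implies Eq.~(3) of Ref.~\cite{mp}. Relations of this kind can be turned into identities \cite{yao}, at the price of using the very vectors whose norms are to be estimated. We ask instead how large $U$ must be when only $\rho$ and $C$ are given.

Write $h(\sigma)=\Tr|\sqrt\sigma\,C\sqrt\sigma|$ for $\sigma\geq0$. Known results, applied to $A'$ and $B'$, give
\begin{equation}
U\;\geq\;\max_{\tau:\ \rho-\tau C\geq0}h(\rho-\tau C)\;\geq\;h(\rho)\;\geq\;|\av{C}| . \label{old}
\end{equation}
Here $h(\rho)$ is the Nagaoka-Hayashi bound. Suzuki \cite{su} showed that it implies every bound which is convex in $C$, and so those of Refs.~\cite{ki}. The first inequality in Eq.~(\ref{old}) is also due to him, and it implies those of his two-fermion corrections which depend only on $\rho$ and $C$.

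To go further, we take two real parameters $\alpha>0$ and $\beta$, as in Ref.~\cite{ba}, and put
\[
Z=\frac{(A'-\av{A})+(\beta+i\alpha)(B'-\av{B})}{\sqrt{2\alpha}},\qquad P=ZZ^\dagger,\qquad Q=Z^\dagger Z .
\]
Then
\begin{equation}
P\geq0,\qquad Q\geq0,\qquad P-Q=C,\qquad P\mbox{ and }Q\mbox{ have the same eigenvalues}. \label{adm}
\end{equation}
We call any pair with these properties admissible. Eigenvalues are always counted with multiplicity. The infimum of $\Tr\rho(P+Q)=[V_A+2\beta V_{AB}+(\alpha^2+\beta^2)V_B]/\alpha$ over $\alpha$ and $\beta$ is $U$. Conversely, an admissible pair has $P=SQS^\dagger$ with $S$ unitary. The observables defined by $A'+iB'=S\sqrt{2Q}$ have commutator $iC$, and for them $U\leq\av{A'^2+B'^2}=\Tr\rho(P+Q)$. So the best possible bound for given $\rho$ and $C$ is
\begin{equation}
U_{\rm opt}=\inf\{\Tr\rho(P+Q):\ (P,Q)\mbox{ admissible}\}. \label{var}
\end{equation}
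This variational principle is in Ref.~\cite{su}, which also reviews earlier solutions for the maximally mixed state. Eq.~(\ref{old}) uses only two properties of an admissible pair,
\begin{equation}
\Tr C(P+Q)=\Tr P^2-\Tr Q^2=0,\qquad \Tr\sigma(P+Q)\geq h(\sigma), \label{two}
\end{equation}
the second being the triangle inequality for the trace norm.

We now use the equality of the whole spectra. Let $K\geq0$ be such that $C-K$ has at most $m$ negative eigenvalues, $m\geq1$. Let $N_X(x)$ be the number of eigenvalues of $X$ not exceeding $x$, and put $\xi=N_Q-N_{Q+K}$. Since $0\leq Q\leq Q+K$, the function $\xi$ is nonnegative and vanishes for $x<0$. It is the sum over $k$ of the indicator functions of the intervals from the $k$th eigenvalue of $Q$ to the $k$th eigenvalue of $Q+K$. Therefore
\[
\int_0^\infty\xi\,dx=\Tr K,\qquad \int_0^\infty2x\,\xi\,dx=\Tr(Q+K)^2-\Tr Q^2=2\Tr KQ+\Tr K^2 .
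\]
The quadratic form of $P-(Q+K)=C-K$ is nonnegative on a subspace of codimension at most $m$. Intersect this subspace with the span of the eigenvectors of $P$ with eigenvalues at most $x$. The intersection has dimension at least $N_P(x)-m$, and $\av{v|Q+K|v}\leq x$ for every unit vector in it. The min-max principle and $N_P=N_Q$ give $N_{Q+K}\geq N_Q-m$, that is, $\xi\leq m$. Now let $x_0=\Tr K/m$, and let $\xi_0$ be equal to $m$ on $[0,x_0]$ and zero elsewhere. Then $(x-x_0)(\xi-\xi_0)\geq0$ for all $x$, and $\xi-\xi_0$ has zero integral. Hence $\int2x\,\xi\,dx\geq mx_0^2$, or
\begin{equation}
2\Tr KQ\geq\frac{(\Tr K)^2}{m}-\Tr K^2 . \label{key}
\end{equation}
The function $\xi$ is Krein's spectral shift function \cite{kr}, and $m$ plays the role of the multiplicity in the Berger-Shaw inequality \cite{bs}. Eq.~(\ref{key}) is an operator analogue of a classical bound for scheduling jobs on $m$ machines \cite{eei}.

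Next, choose any decomposition
\begin{equation}
\rho=\tau C+\sigma+\sum_kp_k\pr{\phi_k},\qquad \tau\mbox{ real},\quad\sigma\geq0,\quad p_k\geq0, \label{dec}
\end{equation}
with finitely many unit vectors $\ket{\phi_k}$, not necessarily orthogonal. Choose also numbers $c_k\geq0$ and an integer $m\geq1$ such that $C-\sum_kc_k\pr{\phi_k}$ has at most $m$ negative eigenvalues. For $t>0$ let $K_t$ be the sum of $c_k\pr{\phi_k}$ over those $k$ for which $p_k>tc_k$. Since $C-K_t\geq C-\sum_kc_k\pr{\phi_k}$, Eq.~(\ref{key}) applies to every $K_t$. We integrate it over $t$. On the left we use $Q\geq0$ and $\int_0^\infty K_t\,dt\leq\sum_kp_k\pr{\phi_k}$. On the right, a pair $j,k$ with $c_jc_k>0$ contributes $c_jc_k(1/m-|\av{\phi_j|\phi_k}|^2)$ as long as $t<\min(p_j/c_j,p_k/c_k)$. The result is
\[
2\sum_kp_k\av{\phi_k|Q|\phi_k}\geq\sum_{j,k}\min(p_jc_k,p_kc_j)\Big[\frac1m-|\av{\phi_j|\phi_k}|^2\Big].
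\]
We insert Eq.~(\ref{dec}) in $\Tr\rho(P+Q)$, using Eq.~(\ref{two}) for the first two terms and $P+Q=C+2Q$ for the third. This proves our main relation,
\begin{equation}
\boxed{\;U\geq h(\sigma)+\sum_kp_k\av{\phi_k|C|\phi_k}+\sum_{j,k}\min(p_jc_k,p_kc_j)\Big[\frac1m-|\av{\phi_j|\phi_k}|^2\Big]\;} \label{main}
\end{equation}
for every such choice. It also holds with $C$ replaced by $-C$ throughout, since $A$ and $B$ may be exchanged. When all $p_k$ vanish it reduces to Eq.~(\ref{old}), and so it contains the relation of Ref.~\cite{ba}.

The free quantities can be fixed so as to display the gain. Let $m$ be the number of negative eigenvalues of $C$ and $c$ its smallest nonnegative eigenvalue. Take any $\tau$ with $\rho_\tau=\rho-\tau C\geq0$, and let $E$ be the spectral projector of $\sqrt{\rho_\tau}\,C\sqrt{\rho_\tau}$ on $[0,\infty)$. Put $\rho_+=\sqrt{\rho_\tau}E\sqrt{\rho_\tau}$ and $\rho_-=\rho_\tau-\rho_+$. Let $r_1\geq\dots\geq r_d$ be the eigenvalues of $\rho_+$ and $\ket{\phi_k}$ its orthonormal eigenvectors. We choose $c_k=c$ and $p_k=\min(r_k,r_m)$. Then $C-c$ has $m$ negative eigenvalues, and $\sigma=\sigma_++\rho_-$ with $\sigma_+=\rho_+-\sum_kp_k\pr{\phi_k}\geq0$. Since $-\sigma\leq\sigma_+-\rho_-\leq\sigma$, we have $\sigma_+-\rho_-=\sqrt\sigma X\sqrt\sigma$ with $\|X\|\leq1$, and so $h(\sigma)\geq\Tr(\sigma_+-\rho_-)C$. The first two terms of Eq.~(\ref{main}) thus add up to at least $\Tr(\rho_+-\rho_-)C=h(\rho_\tau)$. The last term is $(c/m)\sum_k(2k-1-m)p_k$, in which the terms with $k\leq m$ cancel. Hence
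\begin{equation}
U\geq h(\rho-\tau C)+\frac cm\sum_{k>m}(2k-1-m)\,r_k . \label{expl}
\end{equation}
As $\rho_-$ has rank at most $m$, the added term is positive whenever $C$ is invertible and $\rho_\tau$ has rank greater than $2m$. For invertible $C$ and almost every $\rho$, the matrix $\rho^{-1/2}C\rho^{-1/2}$ has distinct eigenvalues, and then every $\rho_\tau$ has rank at least $d-1$. So, if $C$ is invertible and its numbers of positive and negative eigenvalues differ by two or more, Eq.~(\ref{expl}) for $C$ or $-C$ strictly improves Eq.~(\ref{old}) for almost every state.

More can be said when $\rho$ commutes with $C$. Let $p_k$ and $c_k$ be their eigenvalues in a common eigenbasis, $m$ of the $c_k$ being negative. Let $T_+$ and $T_-$ be the sums of $\min(p_j|c_k|,p_k|c_j|)$ over all ordered pairs with $c_j,c_k\geq0$ and with $c_j,c_k<0$, respectively. We claim that
\begin{equation}
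L\leq U_{\rm opt}\leq mL,\qquad L=\frac{T_+}{m}+\sum_{c_k<0}p_k|c_k| . \label{comm}
\end{equation}
The lower bound is Eq.~(\ref{main}) with $\tau=0$, the $\ket{\phi_k}$ being the eigenvectors with $c_k\geq0$. For the upper bound we order the eigenvectors by Smith's ratio rule \cite{sm}: first those with $c_k=0$, then those with $c_k>0$ by decreasing $p_k/c_k$, and last those with $c_k<0$ by increasing $p_k/|c_k|$. The sums $s_k=c_1+\dots+c_k$ are nonnegative and $s_0=s_d=0$. Hence $P={\rm diag}(s_k)$ and $Q={\rm diag}(s_{k-1})$ are admissible, with
\[
\Tr\rho(P+Q)=\sum_kp_k(s_{k-1}+s_k)=T_++T_- .
\]
Since $\min(p_j|c_k|,p_k|c_j|)\leq\frac12(p_j|c_j|+p_k|c_k|)$, we have $T_-\leq m\sum_{c_k<0}p_k|c_k|$, and Eq.~(\ref{comm}) follows. Thus our bound is within a factor $m$ of the optimum, whatever the dimension. For $m=1$ it is the optimum,
\begin{equation}
U_{\rm opt}=\sum_kp_k(s_{k-1}+s_k)=h(\rho)+2\sum_{j<k<d}\min(p_jc_k,p_kc_j). \label{one}
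\end{equation}
The direct sum of $m$ equally weighted copies of such an optimal system saturates Eq.~(\ref{main}), so the constant $1/m$ cannot be increased for any $m$.

For an example, take an integer spin $l\geq2$ with $A=J_x$, $B=J_y$ and $\hbar=1$. Let $\rho$ be the mixture of the eigenstates $\ket{M}$ of $J_z$, $0\leq M\leq l$, with $p_M\propto M(M-1)$, and let the orthogonal states be those with $M<0$. Then $\av{A\Pi A}=\av{B\Pi B}=0$ and $C={\rm diag}(l,l-1,\dots,1,-l(l+1)/2)$. Since $p_1=p_0=0$, only $\tau=0$ is allowed in Eq.~(\ref{old}), and all three bounds there are equal to $\av{J_z}=(3l+2)/4$. They have the same value for $\Pi=0$. On the other hand, Eq.~(\ref{one}) gives
\[
2\,\Delta J_x\Delta J_y\geq\sum_Mp_M\big[l(l+1)-M^2\big]=\frac{8l^2+5l-2}{20},
\]
and the two sides are equal. For $l=3$ the bound rises from $11/4$ to $17/4$, and for large $l$ it rises by a factor of about $8l/15$.

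The gain persists in infinite dimension. Let $A+iB=\sqrt2\sum_{k\geq1}\sqrt{s_k}\,|k\rangle\langle k+1|$ with $0=s_0<s_1<s_2<\dots$, so that $[A,B]=iC_0$ with $C_0={\rm diag}(s_k-s_{k-1})$. Let $\rho$ be any state on the first $d-1$ levels, with $d$ arbitrary, and let $W$ project on the first $d$ levels. Nothing is then subtracted from the variances, and $C=WC_0W-s_d\pr{d}$. Let $\ket{e_k}$ be an orthonormal eigenbasis of $\sqrt\rho\,C_0^{-1}\sqrt\rho$ on the support of $\rho$. Put $\sqrt{p_k}\ket{\phi_k}=\sqrt\rho\,\ket{e_k}$ and $1/c_k=\av{\phi_k|C_0^{-1}|\phi_k}$. The vectors $\sqrt{c_k}\,C_0^{-1/2}\ket{\phi_k}$ are orthonormal, so $\sum_kc_k\pr{\phi_k}\leq WC_0W$. We may therefore take $m=1$, $\tau=0$ and $\sigma=0$, and obtain
\begin{equation}
U\geq\av{C_0}+2\sum_{j<k}\min(p_jc_k,p_kc_j)\big(1-|\av{\phi_j|\phi_k}|^2\big). \label{osc}
\end{equation}
For position and momentum, $C_0=1$, this is $U\geq\sum_k(2k-1)p_k$ with the eigenvalues of $\rho$ in decreasing order, the known relation of Bastiaans, Dodonov and Man'ko \cite{bd}. Eq.~(\ref{osc}) extends it to all such deformed oscillators, including the discrete series of $SU(1,1)$.

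A second point is that Eq.~(\ref{main}) can be optimal also when $\rho$ and $C$ do not commute. Let $\rho>0$ and let $C$ have one negative eigenvalue. Put $\sqrt{p_k}\ket{\phi_k}=\sqrt\rho\,\ket{e_k}$, where $\ket{e_k}$ is now an orthonormal eigenbasis of $\rho^{-1/2}C\rho^{-1/2}$. The unit vectors $\ket{\phi_k}$ form a basis, and
\[
\rho=\sum_{k=1}^dp_k\pr{\phi_k},\qquad C=\sum_{k=1}^dc_k\pr{\phi_k},\qquad\sum_{k=1}^dc_k=0 .
\]
We order them as before, so that only $c_d$ is negative, and write $g_{jk}=\av{\phi_j|\phi_k}$. In Eq.~(\ref{main}) take $\tau=0$, $m=1$ and $\sigma=p_d\pr{\phi_d}$. Since $\av{\phi_d|C|\phi_d}=-\sum_{j<d}c_j(1-|g_{jd}|^2)$, we find
\begin{equation}
U\geq\av{C}+2\sum_{j<k\leq d}c_jp_k\big(1-|g_{jk}|^2\big). \label{chain}
\end{equation}
The right side equals $U_{\rm opt}$ whenever $g_{ik}=g_{ij}g_{jk}$ for all $i<j<k$. To see this, define $Q\ket{\phi_k}=\sum_{j<k}c_j(\ket{\phi_k}-g_{jk}\ket{\phi_j})$ and $P=Q+C$. With $s_k=c_1+\dots+c_k$ we get
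\[
\av{\phi_i|Q|\phi_k}=\sum_{j<\min(i,k)}c_j(g_{ik}-g_{ij}g_{jk}),\qquad P\ket{\phi_k}=s_k\ket{\phi_k}+\sum_{j>k}c_jg_{jk}\ket{\phi_j}.
\]
The first formula shows that $Q$, and hence $P$, is Hermitian. Both are triangular in the basis $\ket{\phi_k}$, with nonnegative diagonals $s_0,\dots,s_{d-1}$ and $s_1,\dots,s_d$, where $s_0=s_d=0$. So the pair is admissible, and $\Tr\rho(P+Q)=\av{C}+2\Tr\rho Q$ is the right side of Eq.~(\ref{chain}).

For $d=3$ no condition on $\rho$ or $C$ is needed. Exchanging $A$ and $B$ if necessary, we may assume that $C$ has eigenvalues $a$, $b$, $-a-b$ with $a,b\geq0$. Let $w$ be the largest number for which $\sigma=\rho-wC\geq0$. We claim that
\begin{equation}
U_{\rm opt}=h(\sigma)=\sqrt{2\Tr[(\sigma C)^2]-[\Tr\sigma C]^2}\,. \label{three}
\end{equation}
The inequality $U\geq h(\sigma)$ is already in Eq.~(\ref{old}); what we add is that no larger bound exists.

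Suppose first that $\rho>0$, $ab>0$ and $\sigma$ has rank two, and let the unit vector $\ket{n}$ span its kernel. Then $\av{n|C|n}=\av{n|\rho|n}/w>0$. Comparison of eigenvalues gives $C^{-1}\geq C/(a+b)^2$, so $\av{n|C^{-1}|n}>0$. The compression of $C$ to the plane orthogonal to $\ket{n}$ therefore has determinant $\av{n|C^{-1}|n}\det C<0$. It follows that $\sqrt\sigma\,C\sqrt\sigma$ has eigenvalues $\mu_+$, $-\mu_-$, $0$ with $\mu_\pm>0$, which gives the second equality in Eq.~(\ref{three}). Let $\ket{e_\pm}$ be unit eigenvectors for $\pm\mu_\pm$, and put $\ket{x_\pm}=C\sqrt\sigma\ket{e_\pm}/\sqrt{\mu_\pm}$. The Hermitian matrix $C-\pr{x_+}+\pr{x_-}$ annihilates both vectors $\sqrt\sigma\ket{e_\pm}$, so it equals $\kappa\pr{n}$. Here $\kappa>0$, because $C$ has two positive eigenvalues. For $t\geq0$ put
\[
P=\pr{x_+}+(\kappa+t)\pr{n},\qquad Q=\pr{x_-}+t\pr{n}.
\]
These positive matrices have difference $C$, equal traces and zero determinants. The quantity $\Tr P^2-\Tr Q^2=\Tr C(P+Q)$ increases linearly in $t$, with slope $2\av{n|C|n}$. At $t=0$ it is not positive, since there $\Tr Q^2=(\Tr Q)^2=(\Tr P)^2\geq\Tr P^2$. So it vanishes for some $t\geq0$. For this $t$ the characteristic polynomials agree and the pair is admissible, with $\Tr\rho(P+Q)=\Tr\sigma(P+Q)=\mu_++\mu_-=h(\sigma)$.

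Any other $(\rho,C)$ with $\rho>0$ is a limit of the cases just treated. The number $w$ is continuous there, since $1/w$ is the largest eigenvalue of $\rho^{-1/2}C\rho^{-1/2}$. The optimal pairs stay bounded because $\rho>0$, and a subsequence converges to an admissible pair with $\Tr\rho(P+Q)=h(\sigma)$. If $\rho$ is singular, we apply the result to $\rho+\epsilon1$, whose normalization plays no role. Its optimal pair, used in Eq.~(\ref{var}), gives $U_{\rm opt}\leq h(\rho+\epsilon1-w_\epsilon C)$. As $\epsilon\to0$ the corresponding number $w_\epsilon$ decreases to $w$, and Eq.~(\ref{three}) follows in all cases.

In conclusion, Eq.~(\ref{main}) contains the relation of Ref.~\cite{ba} and the later bounds in Eq.~(\ref{old}), and it can exceed them by an arbitrarily large factor. It gives the exact optimum for all three-level systems and, in any dimension, for a commutator with one negative eigenvalue when the state commutes with it or satisfies the overlap condition below Eq.~(\ref{chain}). To our knowledge these optima were not known for general mixed states. Outside these classes we do not claim optimality, nor that Eq.~(\ref{main}) always exceeds a further bound of Ref.~\cite{su}, which is weighted by the ratio of the smallest to the largest eigenvalue of $\rho$. A closed form of $U_{\rm opt}$ for general $\rho$ and $C$ with $d\geq4$ remains open.

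\begin{thebibliography}{99}
\bibitem{mp} L. Maccone and A. K. Pati, Phys. Rev. Lett. {\bf 113}, 260401 (2014).
\bibitem{ba} V. M. Bannur, {\it Comments on ``Stronger Uncertainty Relations for All Incompatible Observables''}, arXiv preprint (February 2015).
\bibitem{ha} M. Hayashi, {\it Quantum Information Theory: Mathematical Foundation}, 2nd ed. (Springer, 2017), Chap.~7. The proof there uses a method of H. Nagaoka.
\bibitem{su} T. Suzuki, {\it Both sides of Hayashi's trace-norm uncertainty relation: two-fermion corrections and commutant duality}, arXiv:2612.47214; see Propositions 2.7, 4.6 and 4.10--4.12 and Theorem 7.9.
\bibitem{yao} Y. Yao, X. Xiao, X. Wang and C. P. Sun, Phys. Rev. A {\bf 91}, 062113 (2015); Sahil, arXiv:2402.03159.
\bibitem{ki} G. Kimura, A. Mayumi, H. Ohno, J. Lee and D. Chru\'sci\'nski, arXiv:2504.20404; G. Kimura, A. Mayumi and H. Yamashita, arXiv:2505.19861; H. Yamashita, K. Koshihara, A. Mayumi and G. Kimura, arXiv:2611.38371.
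\bibitem{kr} M. G. Krein, Mat. Sbornik {\bf 33}, 597 (1953).
\bibitem{bs} C. A. Berger and B. I. Shaw, Bull. Amer. Math. Soc. {\bf 79}, 1193 (1973).
\bibitem{eei} W. L. Eastman, S. Even and I. M. Isaacs, Management Science {\bf 11}, 268 (1964).
\bibitem{sm} W. E. Smith, Naval Res. Logist. Quart. {\bf 3}, 59 (1956).
\bibitem{bd} M. J. Bastiaans, J. Opt. Soc. Am. {\bf 73}, 251 (1983). For this and the work of V. V. Dodonov and V. I. Man'ko, see V. V. Dodonov, J. Opt. B {\bf 4}, S98 (2002) and arXiv:2603.07293.
\end{thebibliography}

\end{document}
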